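# Decision elimination, graph reduction and material observations

Claude

*Autonomous unpublished manuscript*

## Abstract

We study which observations can matter in a sequential decision problem, represented by a directed acyclic graph, when later decisions need not recall what earlier ones saw. An observation is material if, in some model on the graph, withholding it lowers the best attainable expected outcome. Complete graphical criteria have been available only for single-decision and soluble graphs. We give a polynomial-time criterion that is sound and complete for every graph, soluble or not, in which actions are observed through chance variables. It yields the unique smallest set of observations that preserves the optimal value in all models. For graphs that promise noiseless observation of actions, we show that the criterion of Lee and Bareinboim (2020) is incomplete, which answers a question of Carey, Lee and Evans (2024). We also show that materiality in such graphs is NP-hard to decide when actions are bit strings.

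## 1 Introduction

A causal graph can reveal, before any numbers are specified, that an observation cannot improve a decision. Rules of this kind simplify influence diagrams (Shachter, 1998; Fagiuoli and Zaffalon, 1998; Nilsson and Lauritzen, 2000), shrink the policy space in causal reinforcement learning (Lee and Bareinboim, 2020) and expose the incentives of artificial agents (Everitt et al., 2021). We consider several decisions that share one outcome, each taken on the basis of its own parents in the graph. A rule is *complete* if it discards every observation that the graph alone allows one to discard.

Van Merwijk et al. (2022) proved completeness for chance observations in *soluble* graphs, in which each decision remembers the relevant past. Problems with limited memory or several cooperating agents are typically insoluble. For these, Lee and Bareinboim (2020) gave a sufficient condition for immateriality, and Carey et al. (2024) gave one for materiality. The latter authors left open whether the condition of Lee and Bareinboim is complete and, more generally, what a complete criterion would be.

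Our approach has a parallel in an estimation problem. Guo et al. (2023) find the variables that can go unmeasured without loss of efficiency. They eliminate vertices one at a time, joining parents to children so that the problem is preserved, and they prove necessity with laws that copy and combine values along selected paths. We ask the analogous question, and take similar steps with the decisions of an influence diagram. The new difficulty is that a decision, unlike a random variable, has to be induced to do the copying.

We obtain three results. First, Theorem 1 characterizes the material observations in every graph in which actions are observed through chance variables. Second, Theorem 2 shows that the remaining observations can be deleted together, and that a single model makes all the retained ones material. Third, Theorem 3 treats direct edges between decisions. It refutes the completeness of the Lee–Bareinboim criterion and rules out any efficient complete criterion for bit-string actions, unless P = NP. We do not characterize materiality when direct edges are combined with arbitrary finite action sets.

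## 2 Motivation

Two clinicians choose treatments $A_1$ and $A_2$. The outcome $Y$ depends on both treatments and on a disease state $S$, of which $Z$ is a noisy reading. The first clinician sees $Z$, and the second sees $Z$ and $S$:
$$\mathcal G:\qquad S\to Z,\qquad Z\to A_1,\qquad \{S,Z\}\to A_2,\qquad \{S,A_1,A_2\}\to Y .$$
Let $\mathcal G'$ have the further edge $S\to A_1$. In both graphs, each observation is d-connected to $Y$ given the decision and its other observations. The usual d-separation rule therefore deletes nothing.

In $\mathcal G'$, the reading is nevertheless useless. Draw in advance a function $\phi$ such that $\phi(s)$ has the law of $Z$ given $S=s$, and let both clinicians use $\phi(S)$ in place of $Z$. On average over $\phi$ the expected outcome is unchanged, so some fixed $\phi$ does at least as well.

In $\mathcal G$, the second clinician may need the reading despite knowing the state. Let $S=(S_0,S_1)$ be two fair bits and $Z=(J,S_J)$, where $J$ is another fair bit. Let $A_1=(j,b)$ and $A_2=j'$, and put $Y=1$ if $b=S_j$ and $j'=j$, and $Y=0$ otherwise. Certain success forces $j=J$. It therefore requires $A_2$ to see $Z$.

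The two cases are told apart by building relevance up from nothing. With the decisions deleted, $Z$ is separated from $Y$ by $S$. In $\mathcal G'$ both clinicians see $S$, so $Z$ never becomes relevant. In $\mathcal G$ it is relevant to $A_1$ at once. We record that $A_1$ may pass it on by drawing an edge from $Z$ to the child $Y$ of $A_1$. This makes $Z$ relevant to $A_2$ in a second round. We will show that this procedure is exact.

## 3 Technical background

### 3.1 Relation to earlier criteria

Nilsson and Lauritzen (2000) start with all observations and delete those that are d-separated from the outcome. This cannot remove observations that only support one another, as in $\mathcal G'$. Lee and Bareinboim (2020) remove such groups by fixing them at favourable values. Related arguments based on common information appear in Nayyar et al. (2013) and Mahajan and Tatikonda (2015), and our soundness proof belongs to this family.

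Milch and Koller (2008) use a closure condition similar to ours. It guarantees that equilibria of a reduced game remain equilibria, which is weaker than preserving the optimum of a team. The theorem of Carey et al. (2024) needs a connection condition to hold for all observations at once, and that condition already fails in $\mathcal G$. Finally, hardness results for numerically specified diagrams (Mauá et al., 2012) concern a different problem, since our input is the graph alone.

### 3.2 Decision graphs and material edges

A *decision graph* $\mathcal G$ is a directed acyclic graph whose vertices are chance variables, decisions and a childless outcome $Y$. Hidden confounders are chance vertices that no decision observes. Edges into decisions are *information edges*, and $\mathcal I$ denotes the set of all of them. Every vertex counts as its own ancestor.

A *model* $M$ gives each vertex a finite state space, real for $Y$. It also gives each non-decision vertex a conditional law given its parents. Equivalently, each such vertex is a function of its parents and of its own independent noise. A *policy* makes each decision a function of its parents. For $\mathcal J\subseteq\mathcal I$, let $\operatorname{val}(M,\mathcal J)$ be the largest $\mathbb E Y$ over policies that use only the information edges in $\mathcal J$. By averaging, randomized policies do no better, even with shared randomness.

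**Definition 1.** An edge $e\in\mathcal I$ is *material in $M$* if $\operatorname{val}(M,\mathcal I\setminus\{e\})<\operatorname{val}(M,\mathcal I)$. It is *material in $\mathcal G$* if it is material in some model on $\mathcal G$.

**Assumption 1.** No decision is a parent of another decision.

Decisions may still observe one another through chance vertices. Every decision problem can be drawn in this way, by inserting a chance vertex that copies the action. This agrees with the convention of team theory, where all observations are measurements of earlier variables (Witsenhausen, 1971). A direct edge adds the promise that the measurement is noiseless in every model. We impose Assumption 1 except where we say otherwise.

### 3.3 Facts about d-separation

We use three standard facts (Pearl, 1988; Lauritzen, 1996; Shachter, 1998).

1. The relation $\perp$ of d-separation satisfies decomposition, weak union, contraction, intersection and composition.
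2. We have $U\perp Y\mid K$ if and only if $K$ separates $U$ from $Y$ in the moral graph of the ancestors of $\{U,Y\}\cup K$.
3. A vertex $U\notin K$ is d-connected to $Y$ given $K$ if and only if there is an *active walk* from $U$ to $Y$. On such a walk, an interior visit to a vertex is a collider exactly when that vertex is in $K$.

By restarting at the last visit to $U$, we may assume that an active walk visits $U$ only once.

## 4 Characterizing the material edges

### 4.1 Projecting out the decisions

**Definition 2.** For $\mathcal E\subseteq\mathcal I$, form $\mathcal G^{\mathcal E}$ from $\mathcal G$ by adding an edge from $U$ to every child of $D$, for each edge $U\to D$ in $\mathcal E$. The *projection* $\mathcal G_{\mathcal E}$ is obtained from $\mathcal G^{\mathcal E}$ by deleting all decisions.

The graph $\mathcal G^{\mathcal E}$ is a decision graph with the same information edges as $\mathcal G$. Every topological order of $\mathcal G$ is also one of $\mathcal G^{\mathcal E}$.

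**Definition 3.** An information edge $U\to D$ is *open* for $\mathcal E$ if $U$ is d-connected to $Y$ given $\operatorname{Pa}(D)\setminus\{U\}$ in $\mathcal G_{\mathcal E}$. A decision is *live* for $\mathcal E$ if one of its children is an ancestor of $Y$ in $\mathcal G_{\mathcal E}$. The set $\mathcal E$ is *closed* if it contains every edge that is open for it.

Open edges and live decisions remain so when $\mathcal E$ grows. Hence there is a smallest closed set $\mathcal E^\infty$. Let $\mathcal E^*$ consist of the edges of $\mathcal E^\infty$ that point into decisions live for $\mathcal E^\infty$.

### 4.2 Graphical criterion

Soundness holds for every closed set.

**Lemma 1.** Let $\mathcal E$ be closed. In every model, some optimal policy uses only those edges of $\mathcal E$ that point into decisions live for $\mathcal E$.

For completeness, we show that the edges added in Definition 2 can be simulated by rewarding a decision for passing on what it sees. The reward has to depend on the action, which takes some care when the decision is not live.

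Fix $\mathcal E$. For a live decision $A$, let $N_A$ be the set of chance vertices outside $\operatorname{Pa}(A)$ that are d-connected to $Y$ given $\operatorname{Pa}(A)$ in $\mathcal G_{\mathcal E}$. A *relay route* to $A$ is a directed path in $\mathcal G^{\mathcal E}$ from a decision $A_0$ to $A$ with the following properties:

- its decisions, in order, are $A_0,\dots,A_r=A$ with $r\ge1$;
- none of $A_0,\dots,A_{r-1}$ is live;
- $A_0$ has a parent in $N_A$.

The route is *shortest* if no relay route to $A$ has fewer decisions. An edge $U\to D$ is *admissible* for $\mathcal E$ if it is open and $D$ either is live or starts a shortest relay route.

**Lemma 2 (Elimination).** Let $e$ be admissible for $\mathcal E$, let $M$ be a model on $\mathcal G^{\mathcal E\cup\{e\}}$ with $0\le Y\le1$, and let $\eta>0$. There is a model $M'$ on $\mathcal G^{\mathcal E}$ such that
$$\operatorname{val}(M',\mathcal I)\ge \operatorname{val}(M,\mathcal I)+2,\qquad \operatorname{val}(M',\mathcal J)\le \operatorname{val}(M,\mathcal J)+2+\eta\quad\text{for all }\mathcal J\subseteq\mathcal I .$$

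**Lemma 3.** Let $\mathcal F$ be obtained from the empty set by adding admissible edges, one at a time, until no new one is available. Then every edge of $\mathcal E^*$ is open for $\mathcal F$ and points into a decision that is live for $\mathcal F$.

These lemmas lead to our main result.

**Theorem 1 (Graphical criterion for materiality).** Under Assumption 1, an information edge is material in $\mathcal G$ if and only if it belongs to $\mathcal E^*$.

## 5 Graph reduction

### 5.1 The algorithm and the reduced graph

**Algorithm 1.**

1. Set $\mathcal E=\emptyset$.
2. Replace $\mathcal E$ by the set of edges open for $\mathcal E$. Repeat until nothing changes.
3. Delete from $\mathcal G$ every information edge that is outside $\mathcal E$ or points into a decision that is not live.

By monotonicity, the sets in Step 2 increase to $\mathcal E^\infty$ in at most $|\mathcal I|$ rounds. Each round takes $|\mathcal I|$ tests of d-separation, so the running time is polynomial. The information edges that remain are those of $\mathcal E^*$.

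**Theorem 2.** Under Assumption 1, the following hold.

(i) Every model $M$ satisfies $\operatorname{val}(M,\mathcal E^*)=\operatorname{val}(M,\mathcal I)$.

(ii) There is one model on $\mathcal G$ in which all edges of $\mathcal E^*$ are material.

(iii) A set $\mathcal J\subseteq\mathcal I$ preserves the optimal value in every model if and only if $\mathcal J\supseteq\mathcal E^*$.

For a graph that violates Assumption 1, insert a chance vertex into each edge between decisions and then run the algorithm. The deletions remain sound, because the inserted vertices can be taken to be exact copies.

### 5.2 Directly observed actions

A promise of noiseless observation changes the nature of the problem. Call a model a *bit-string model* if the number of actions of every decision is a power of two, possibly one.

**Theorem 3.** For decision graphs that need not satisfy Assumption 1, the following hold.

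(i) The criterion of Lee and Bareinboim (2020, Theorem 2) is incomplete, even when applied repeatedly.

(ii) It is NP-hard to decide whether an edge is material in some bit-string model.

(iii) Some edge is material, but is not material in any bit-string model.

(iv) It is NP-hard to decide whether the ratio $\operatorname{val}(M,\mathcal I)/\operatorname{val}(M,\mathcal I\setminus\{e\})$ is unbounded over all models with $Y\ge0$ and a positive denominator.

Part (iv) places no restriction on the finite action sets. Berker et al. (2026) also measure the value of information by a ratio. Part (iii) shows that constructions from bit strings, such as those of Carey et al. (2024), cannot yield a completeness proof for all graphs.

## 6 Examples

**Example 1 (A messenger).** Consider
$$S\to A_1\to W\to A_2\to Y,\qquad S\to Y,\qquad Z\to A_1,\qquad Z\to A_2 .$$
The edge $S\to A_1$ opens in the first round, although $A_1$ is not yet live. The projection gains $S\to W$, which opens $W\to A_2$ and then makes $A_1$ live. The two edges out of $Z$ never open and are immaterial.

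If we add $Z\to W$, then $Z\to A_2$ opens in the second round and $Z\to A_1$ in the third. All four information edges are then material. If we add $S\to A_2$ instead, then $W\to A_2$ never opens, $A_1$ is never live, and only $S\to A_2$ is material.

**Example 2 (A noiseless relay).** Let $Z$ and $B$ be chance vertices and let
$$\{Z,B\}\to A_1,\qquad \{Z,A_1\}\to A_2,\qquad \{Z,A_2\}\to A_3,\qquad \{Z,B,A_3\}\to Y .$$
The edge $Z\to A_2$ is immaterial. If $A_2$ has at least as many actions as $A_1$, it can forward the action of $A_1$, and $A_3$ can apply the old rule of $A_2$. Otherwise, $A_1$ can compute the old action of $A_2$ and send it, and $A_2$ can forward it. In both cases $A_3$ is the same function of $(Z,B)$ as before.

If chance vertices are inserted into the two edges between decisions, Theorem 1 shows that $Z\to A_2$ becomes material.

**Example 3 (Arithmetic matters).** Let $S$ be the only chance vertex and let
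$$S\to\{A_1,A_2\},\quad \{A_1,A_2\}\to A_3,\quad \{A_2,A_3\}\to A_4,\quad \{A_3,A_4\}\to T,\quad \{S,T\}\to Y .$$
Give $A_1,A_2,A_3,A_4,T$ respectively $2,3,3,2,6$ actions. Let $S$ be uniform on $\{0,1\}\times\mathbb Z_3$ and let $Y=1\{T=S\}$. Put $(A_1,A_2)=S$, $A_3=A_1+A_2$ and $A_4=A_3-A_2$, modulo 3. Then $T$ can recover $S$, so the value is 1.

Without the edge $A_3\to A_4$, the action $A_4$ is a function of $A_2$. One of its two values has at most one preimage, and so occurs with at most two values of $A_3$. The pair $(A_3,A_4)$ then takes at most five values, and the value is at most $5/6$. Thus the edge is material. Appendix C shows that it is material in no bit-string model.

## 7 Concluding remarks

When actions are observed through chance variables, solubility is not needed for a complete criterion. The material edges are determined by a least fixed point of d-separation tests.

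Two questions remain. We do not know the complexity of materiality when direct edges between decisions are combined with arbitrary finite action sets. Example 3 shows that an answer must account for the arithmetic of those sets. We have also treated a single outcome vertex. An outcome that is known to be a sum of local utilities may permit further deletions. The theorem of van Merwijk et al. (2022) allows such sums and also direct edges, so it is not contained in ours.

## References

Berker, R. E., Anagnostides, I., Tewolde, E., Zhang, B. H., Sandholm, T. and Conitzer, V. (2026). What you earn from what you learn: Characterization and complexity of the value of information. arXiv:2610.19488.

Bienstock, D. (1991). On the complexity of testing for odd holes and induced odd paths. *Discrete Mathematics* 90.

Carey, R., Lee, S. and Evans, R. J. (2024). Toward a complete criterion for value of information in insoluble decision problems. arXiv:2407.09883.

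Everitt, T., Carey, R., Langlois, E., Ortega, P. A. and Legg, S. (2021). Agent incentives: A causal perspective. *AAAI*.

Fagiuoli, E. and Zaffalon, M. (1998). A note about redundancy in influence diagrams. *International Journal of Approximate Reasoning* 19.

Ford, L. R. and Fulkerson, D. R. (1962). *Flows in Networks*. Princeton University Press.

Guo, F. R., Perković, E. and Rotnitzky, A. (2023). Variable elimination, graph reduction and the efficient g-formula. *Biometrika* 110.

Lauritzen, S. L. (1996). *Graphical Models*. Oxford University Press.

Lee, S. and Bareinboim, E. (2020). Characterizing optimal mixed policies: Where to intervene and what to observe. *NeurIPS*.

Mahajan, A. and Tatikonda, S. (2015). An algorithmic approach to identify irrelevant information in sequential teams. *Automatica* 61.

Mauá, D. D., de Campos, C. P. and Zaffalon, M. (2012). Solving limited memory influence diagrams. *Journal of Artificial Intelligence Research* 44.

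Milch, B. and Koller, D. (2008). Ignorable information in multi-agent scenarios. Technical report, MIT CSAIL.

Nayyar, A., Mahajan, A. and Teneketzis, D. (2013). Decentralized stochastic control with partial history sharing: A common information approach. *IEEE Transactions on Automatic Control* 58.

Nilsson, D. and Lauritzen, S. L. (2000). Evaluating influence diagrams using LIMIDs. *UAI*.

Pearl, J. (1988). *Probabilistic Reasoning in Intelligent Systems*. Morgan Kaufmann.

Shachter, R. D. (1998). Bayes-Ball: The rational pastime. *UAI*.

van Merwijk, C., Carey, R. and Everitt, T. (2022). A complete criterion for value of information in soluble influence diagrams. *AAAI*.

Witsenhausen, H. S. (1971). On information structures, feedback and causality. *SIAM Journal on Control* 9.

---

Appendix A proves soundness. Appendix B proves completeness and concludes with Theorems 1 and 2. Appendix C proves Theorem 3.

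## A Soundness: proof of Lemma 1

### A.1 Shadows

Write $\mathcal H=\mathcal G_{\mathcal E}$. Throughout this appendix, d-separation refers to $\mathcal H$. Let $R$ be the set of ancestors of $Y$ in $\mathcal H$, and let $\mathfrak m$ be the moral graph of the subgraph on $R$. Put $E_D=\{U:(U\to D)\in\mathcal E\}$. Since $\mathcal E$ is closed, the intersection property gives
$$\operatorname{Pa}(D)\setminus E_D\ \perp\ Y\mid E_D\qquad\text{for every decision }D. \tag{1}$$

Let $D$ be live. Then $E_D\subseteq R$. Call the components of $\mathfrak m-E_D$ that do not contain $Y$ the *shadows* of $D$. Let $S_D$ be the union of $E_D$ and these shadows. The set $\partial Q$ of outside neighbours of a shadow $Q$ lies in $E_D$. We need two properties.

**(S1)** Every vertex of $S_D$ precedes $D$ in any topological order of $\mathcal G$. Indeed, its directed path to $Y$ in $\mathcal H$ must meet $E_D$. In particular, no child of $D$ is in $S_D$.

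**(S2)** Every vertex of $E_D$ has a path to $Y$ in $\mathfrak m$ whose other vertices avoid $S_D$. Indeed, it is adjacent to a child of $D$ in $R$. By (S1), that child lies in the component of $Y$ in $\mathfrak m-E_D$.

### A.2 Removing the vertices outside $R$

Fix an optimal policy, and let $\omega$ collect the noises of the chance vertices outside $R$. We claim that the action of each live $D$ is a function of $\omega$ and of the values $x_{S_D}$.

Let $T_D$ consist of $E_D$ and the other chance vertices $V$ with $V\perp Y\mid E_D$. Then $T_D\cap R=S_D$, and $\operatorname{Pa}(D)\subseteq T_D$ by (1).

Take $V\in T_D\setminus R$. Every parent of $V$ in $\mathcal H$ is in $T_D$, since otherwise an active walk from that parent would extend to $V$. In particular, $E_A\subseteq T_D$ for each decision parent $A$ of $V$.

We check that $\operatorname{Pa}(A)\subseteq T_D$ as well. Let $Z\in\operatorname{Pa}(A)\setminus(E_A\cup E_D)$. By (1), $Z\perp Y\mid E_A$. Adding the ancestors $E_D$ of $Y$ to the conditioning set leaves the relevant moral graph unchanged, so $Z\perp Y\mid E_A\cup E_D$. Composition gives $E_A\setminus E_D\perp Y\mid E_D$. Contraction and decomposition then give $Z\perp Y\mid E_D$.

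By induction along a topological order, every variable in $T_D$ is a function of $(\omega,x_{S_D})$. This proves the claim.

The parents in $\mathcal G$ of a vertex of $R$ are vertices of $R$ or live decisions. The noises of $R$ are independent of $\omega$. Fixing a best value of $\omega$ therefore gives rules $\rho_D(x_{S_D})$ for the live decisions, with at least the optimal value. By (S1), the law of $x_R$ under such rules is the product of the conditional laws of the vertices of $R$, with the rules substituted for the actions.

### A.3 Removing the shadows

Let $\mathcal S$ be a family of shadows, regarded as vertex sets. Call the rules *$\mathcal S$-rules* if each $\rho_D$ reads only $E_D$ and those shadows of $D$ that belong to $\mathcal S$. We have constructed $\mathcal S$-rules for the family of all shadows. It suffices to show that an inclusion-maximal member $Q$ of $\mathcal S$ can be dropped without lowering the value.

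Let $\Gamma$ be the set of live decisions that have $Q$ as a shadow. Let $\Delta$ be the set of live decisions $A$ for which $E_A$ meets $Q$. No other rule reads $Q$. To see this, suppose that $A\notin\Delta$ has a shadow $Q'\in\mathcal S$ that meets $Q$. Since $Q$ is connected and avoids $E_A$, we have $Q\subseteq Q'$. Maximality gives $Q=Q'$, so $A\in\Gamma$.

Let $L$ consist of $Q$ and its children in $R$, taken in $\mathcal H$. By the definition of the moral graph, $L$ and its parents in $\mathcal H$ lie in $Q\cup\partial Q$. This set is contained in $S_D$ for each $D\in\Gamma$. Hence $Y\notin L$, and by (S1) no decision in $\Gamma$ has a child in $L$. On the other hand, every child in $R$ of a decision in $\Delta$ belongs to $L$.

Let $\Phi$ be the product of the conditional laws of the vertices in $L$. It does not involve the rules of $\Gamma$. The other factors depend on $x_Q$ only through those rules.

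We claim that $\Phi=\Phi(x_Q,x_B)$ for a set $B$ that every $D\in\Gamma$ may still read after $Q$ is dropped. The arguments of $\Phi$ are $Q\cup\partial Q$ and the variables read by decisions $A$ with a child in $L$. For such an $A$, we have $E_A\subseteq Q\cup\partial Q$.

Let $Q'\in\mathcal S$ be a shadow of $A$, and let $D\in\Gamma$. Then $\partial Q'\subseteq Q\cup\partial Q\subseteq S_D$. It follows that $Q'\subseteq S_D$, and (S2) shows that $Q'$ avoids $E_D$. So $Q'$ lies in a shadow $Q''$ of $D$. If $Q''\ne Q$, then $Q''$ avoids $Q\cup\partial Q$ and hence avoids $\partial Q'$, which forces $Q''=Q'$. Thus either $Q'\subseteq Q$, or $Q'$ is a shadow of $D$ in $\mathcal S\setminus\{Q\}$. This proves the claim.

The value now has the form
$$\sum_{x_R}\Phi(x_Q,x_B)\,\Psi\big[x_{R\setminus Q},\{\rho_D(x_Q,\cdot)\}_{D\in\Gamma}\big].$$
Put $\bar\Phi(x_B)=\sum_{x_Q}\Phi(x_Q,x_B)$. Draw a random function $\phi$ with $\Pr\{\phi(x_B)=x_Q\}=\Phi(x_Q,x_B)/\bar\Phi(x_B)$, choosing it arbitrarily where $\bar\Phi=0$. Let each $D\in\Gamma$ use $\phi(x_B)$ in place of $x_Q$. These are $(\mathcal S\setminus\{Q\})$-rules, with value
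$$\sum_{x_{R\setminus Q}}\bar\Phi(x_B)\,\Psi\big[x_{R\setminus Q},\{\rho_D(\phi(x_B),\cdot)\}_{D\in\Gamma}\big].$$
The mean of this expression over $\phi$ is the old value, so some $\phi$ does at least as well.

Once all shadows are dropped, each live $D$ reads only $E_D$. The other decisions can be made constant, since they have no children in $R$. ∎

## B Completeness

### B.1 Padded walks and links

A *register* is an extra coordinate of a variable. The following construction is the parity scheme of Everitt et al. (2021) and Lee and Bareinboim (2020), applied to a walk.

Take an active walk from $U$ to $Y$ given $K$, and a finite abelian group. Cutting the walk at its $h$ collider visits leaves pieces $0,\dots,h$. Each piece has a top vertex, from which its edges point away. The top of piece $i$ draws a uniform group element $w_i$, which is copied to the non-collider visits of that piece. The $i$th collider stores $w_{i-1}-w_i$. A vertex that is visited several times has several registers.

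Then $U$ holds $w_0$, and $Y$ can read the *secret* $s=w_h$. The vertices of $K$ hold only collider registers. These registers are jointly independent of $s$, and their sum is $w_0-s$. We call this a *padded walk*.

A *link* runs along a directed path of non-decision vertices that begins at a child of a decision. Its first vertex tosses a fresh coin. If the link *opens*, that vertex stores a specified part of the action, and otherwise it stores a blank. The content is copied to the end of the path.

### B.2 Proof of Lemma 2

Write $e=(U\to D)$. Let $x\in\{1,\dots,n\}$ be the value of $U$ in $M$. We call the variables of $M$ the *old coordinates*, and let $b$ be the number of their joint values. We use parameters $q$, $\varepsilon$ and $q'$, to be chosen in that order. The outcome of $M'$ will be the old outcome plus a bonus.

**The test.** This step adapts the index-and-entry device of van Merwijk et al. (2022). Since $e$ is open, there is an active walk from $U$ given $\operatorname{Pa}(D)\setminus\{U\}$ in $\mathcal G_{\mathcal E}$. Pad it over $\mathbb Z_q^n$, with one change: $U$ holds only the entry $k=w_0[x]$.

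If the first edge of the walk points into $U$, then $U$ computes $k$ from its parent. Otherwise, $U$ draws $k$ uniformly. The next vertex then reads $(x,k)$ and draws $w_0$ uniformly subject to $w_0[x]=k$. In both cases, the system has the same law as if $\xi=(w_0,\dots,w_h)$ were drawn at the outset, independently of all other noise. We use this representation below.

Enlarge the action of $D$ by a *report* $\alpha=(\hat x,\hat s)\in\{1,\dots,n\}\times\mathbb Z_q$. In its old conditional law, every child of $D$ now uses $\hat x$ in place of $x$. The edges contributed by $e$ are then no longer needed. Say that a report *passes* if $\hat s=s[\hat x]$. From $k$ and the collider registers, $D$ can compute $s[x]$, so it can pass with $\hat x=x$.

**The links.** If $D$ is live, put $r=0$ and $A_0=D$. Otherwise, take a shortest relay route with decisions $D=A_0,\dots,A_r$. Continue from $A_r$ to $Y$ through chance vertices. Link $i$ runs along the stretch of non-decision vertices that follows $A_i$. Each stretch is nonempty by Assumption 1.

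If $r=0$, the link opens with probability $\varepsilon$ and carries $\alpha$. The bonus is $\varepsilon^{-1}(1+1\{\alpha\text{ passes}\})$ if the link opens, and zero otherwise.

Suppose now that $r\ge1$. Because the route is shortest, it has two properties.

**(R1)** None of $A_1,\dots,A_r$ has a parent in $N_{A_r}$.

**(R2)** For $1\le j\le r$, the only link that $A_j$ observes is link $j-1$. Observing an earlier link would give a shorter route, and the later links consist of descendants of $A_j$.

Number the possible reports $1,\dots,m$, where $m=nq$. Take a parent of $D$ in $N_{A_r}$ and an active walk from it given $\operatorname{Pa}(A_r)$. Pad this second walk independently over $\mathbb Z_{q'}^m$, with randomness $\xi'$, initial register $w_0'$ and secret $s'$. Its non-colliders lie in $N_{A_r}$. By (R1), the decisions $A_1,\dots,A_r$ see only its collider registers.

Enlarge the action of $D$ further by a message $\mu_0\in\mathbb Z_{q'}^m$. Link 0 opens with probability $\varepsilon2^{-\alpha}$. It carries $\alpha$ and the first $\alpha$ entries of $\mu_0$. For $i\ge1$, enlarge the action of $A_i$ by a message $\mu_i\in\{1,\dots,m\}\times\mathbb Z_{q'}^m$. Link $i$ opens with probability $\varepsilon$ and carries $\mu_i$.

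If link $r$ delivers $(j,z)$ and $z$ agrees with $s'$ in its first $j$ entries, the bonus is
$$2^{j}\varepsilon^{-(r+1)}\big(1+1\{\text{report number }j\text{ passes}\}\big).$$
Otherwise the bonus is zero. The report is made before any coin is tossed. Hence, given $(\alpha,\xi)$, all links open with probability $2^{-\alpha}\varepsilon^{r+1}$.

**The lower bound.** Use an optimal policy of $M$ on the old coordinates, and let $D$ pass with $\hat x=x$. If $r\ge1$, let $\mu_0=w_0'$ and let the intermediate decisions forward what they receive. Let $A_r$ subtract the sum of the collider registers of the second walk, which yields the first $\alpha$ entries of $s'$. The old coordinates have the same law as in $M$, and the expected bonus is at least 2.

**The upper bound.** Take any policy that uses only $\mathcal J$, and put $\delta=\Pr(\hat x\ne x)$. We bound three quantities.

*(a) The probability of passing.* Fix the old coordinates of the parents of $D$, including $x$. The report is then a function of $w_0[x]$, the collider registers of the first walk, and $\xi'$. These are jointly independent of the uniform entries $s[j]$ with $j\ne x$. A union bound over the fixed values gives
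$$\Pr(\alpha\text{ passes})\le1-\delta+b/q .$$

*(b) The expected bonus.* If $r=0$, it equals $1+\Pr(\alpha\text{ passes})$. Let $r\ge1$. When all links open and $j\le\alpha$, the bonus is at most $2^\alpha\varepsilon^{-(r+1)}(1+1\{\alpha\text{ passes}\})$. This holds for $j<\alpha$ because $2\cdot2^j\le2^\alpha$. That event therefore contributes at most $1+\Pr(\alpha\text{ passes})$.

A positive bonus can otherwise arise only if some link before link $r$ stays shut, or if all links open and $j>\alpha$. Fix the old coordinates, $\xi$, $\alpha$ and the set of links that open. The number $b'$ of such choices does not depend on $q'$. By (R1) and (R2), there are two cases.

- If an earlier link is shut, $\mu_r$ is a function of the collider registers of the second walk. It matches the first entry of $s'$ with probability $1/q'$.
- If all links open, $\mu_r$ is a function of those registers and of a message with $(q')^{\alpha}$ possible values. It matches the first $\alpha+1$ entries of $s'$ with probability at most $(q')^{\alpha}/(q')^{\alpha+1}=1/q'$.

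These events contribute at most $\theta=2^{m+1}\varepsilon^{-(r+1)}b'/q'$ to the expected bonus. Put $\theta=0$ when $r=0$.

*(c) The old outcome.* For each value of $(\xi,\xi')$, define a policy for $M$ as follows. Each decision computes the registers that it would see if all links were blank. It then applies its rule in $M'$ and keeps the old coordinate of the resulting action. This policy uses only $\mathcal J$, because the register $k$ is needed only by decisions that see $x$.

Run the two systems with the same noise. Their old coordinates agree whenever no link opens and $\hat x=x$. Since the old outcome lies in $[0,1]$, its mean in $M'$ is at most
$$\operatorname{val}(M,\mathcal J)+\delta+(r+1)\varepsilon .$$

On adding the bounds, $\delta$ cancels and we obtain
$$\operatorname{val}(M',\mathcal J)\le\operatorname{val}(M,\mathcal J)+2+b/q+(r+1)\varepsilon+\theta .$$
Choose $q$, then $\varepsilon$, then $q'$, so that each of the last three terms is at most $\eta/3$. ∎

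### B.3 Proof of Lemma 3

All notions refer to $\mathcal F$ unless stated otherwise. Let $R$ be the set of ancestors of $Y$ in $\mathcal G_{\mathcal F}$. We use two observations about a live decision $A$.

**(O1)** If $U\to A$ is open, then it is admissible. So it belongs to $\mathcal F$, and $U\in R$.

**(O2)** If $P\in N_A$ has a chance child $V\notin R$ in $\mathcal G_{\mathcal F}$, then $V\in N_A$. To see this, prefix the edge $V\leftarrow P$ to an active walk from $P$ and restart at the last visit to $V$. If $V$ were a parent of $A$, this would make $V\to A$ open, contrary to (O1).

**There is no relay route.** Suppose otherwise, and take a shortest route $A_0,\dots,A_r=A$. Take an active walk, given $\operatorname{Pa}(A)$, from a parent of $A_0$ in $N_A$. Each collider is a parent of $A$. The part of the walk after its last visit shows that its edge into $A$ is open. By (O1), all colliders lie in $R$.

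Consider the visits that are initial or non-colliders, and let $V$ be the vertex at the last such visit to a parent of $A_0$. Then $V\in N_A$. All later vertices of the walk are ancestors of $V$ or of $Y$. The later non-colliders thus join $V$ to $Y$ in the moral graph of these ancestors, and they avoid $\operatorname{Pa}(A_0)$. So $V\to A_0$ is open, hence admissible, hence in $\mathcal F$.

Consequently $V$ is a parent in $\mathcal G_{\mathcal F}$ of the first vertex after $A_0$ on the route. The vertices of the route between $A_0$ and $A_1$ lie outside $R$, because $A_0$ is not live. By (O2), they all belong to $N_A$. The last of them is a parent of $A_1$, which contradicts (R1).

**A closed set.** Let $\mathcal F'$ be $\mathcal F$ together with all information edges into decisions that are not live. The new edges of the projection end outside $R$. So $R$, the subgraph on $R$ and the set of live decisions are unchanged. We claim that $\mathcal F'$ is closed.

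Suppose not. Then for some live $A$, an edge into $A$ is open for $\mathcal F'$ but is not in $\mathcal F$. Put $E=\{U:(U\to A)\in\mathcal F\}$, a subset of $R$. By weak union and composition, some $U\in\operatorname{Pa}(A)\setminus E$ has an active walk to $Y$ given $E$ in $\mathcal G_{\mathcal F'}$.

The colliders of this walk lie in the ancestral set $R$. Hence the walk stays in $R$ from its first visit to $R$, say at $V$, and its earlier part is a directed path from $V$ to $U$. Moreover $V\notin E$, and $V$ is joined to $Y$ in the moral graph of $R$ by a path that avoids $E$. That path contains no parent of $A$, since the last such parent would have an open edge into $A$ and would lie in $E$ by (O1). Therefore $V\in N_A$, and in particular $V\ne U$.

Each edge of the directed path from $V$ to $U$ either belongs to $\mathcal G_{\mathcal F}$ or bypasses a decision that is not live. By (O2), the path stays in $N_A$ as long as its edges are of the first kind. Since $U\notin N_A$, there is a first edge of the second kind, and its tail is in $N_A$. Reinsert the bypassed decisions from that point onwards and append $U\to A$. The result is a relay route, which is a contradiction.

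Thus $\mathcal E^\infty\subseteq\mathcal F'$. A decision that is live for $\mathcal E^\infty$ is live for $\mathcal F'$, and hence for $\mathcal F$. The edges of $\mathcal F'$ into such a decision belong to $\mathcal F$. They were open when they were added, and they remain open. ∎

### B.4 Proof of Theorems 1 and 2

Theorem 2(i) is Lemma 1 applied to $\mathcal E^\infty$. It implies that no edge outside $\mathcal E^*$ is material.

For Theorem 2(ii), we may assume that $\mathcal E^*$ is nonempty. We first build a model on $\mathcal G^{\mathcal F}$. For each $e=(U\to D)\in\mathcal E^*$, Lemma 3 provides an active walk from $U$ given $\operatorname{Pa}(D)\setminus\{U\}$. It also provides a path from $D$ to $Y$ through chance vertices. Pad the walks independently over $\mathbb Z_2$, with secrets $s_e$. Let the action of $D$ include a guess $\hat s_e$, carried to $Y$ by a link that opens with probability $\varepsilon$. Let $Y$ be $\varepsilon^{-1}$ times the number of correct guesses that arrive. Then
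$$\mathbb EY=\sum_{e\in\mathcal E^*}\Pr(\hat s_e=s_e).$$

With all information edges, every guess can be made correct. Now remove one edge $e\in\mathcal E^*$. When no link opens, $\hat s_e$ is a function of the collider registers of the walk of $e$ and the registers of the other walks. These are independent of $s_e$. Hence $\Pr(\hat s_e=s_e)\le1/2+|\mathcal E^*|\varepsilon$, which is less than 1 for small $\varepsilon$. All edges of $\mathcal E^*$ are therefore material in this model.

Now undo the additions that produced $\mathcal F$, in reverse order. At each step, rescale the outcome to $[0,1]$. Apply Lemma 2 with $\eta$ smaller than the least loss caused by deleting one edge of $\mathcal E^*$. All these edges remain material. The last step gives a model on $\mathcal G$, which proves Theorem 2(ii) and hence Theorem 1. Part (iii) follows from parts (i) and (ii), because $\operatorname{val}(M,\mathcal J)$ is monotone in $\mathcal J$. ∎

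## C Directly observed actions: proof of Theorem 3

### C.1 Part (i)

We use the formulation of Carey et al. (2024, Definition 7). The Lee–Bareinboim criterion deletes a set of observations $\mathbf Z$ from a set of decisions $\mathbf X$. Give each $X\in\mathbf X$ a new parent $\pi_X$. One requirement of the criterion is that these new parents be d-separated from $Y$ by a certain set. That set consists of $\mathbf X$, their observations outside $\mathbf Z$, and the decisions determined by these.

To delete $Z\to A_2$ in Example 2, we need $A_2\in\mathbf X$ and $Z\in\mathbf Z$. The conditioning set then contains $A_2$ and omits the chance vertex $Z$. So the path $\pi_{A_2}\to A_2\leftarrow Z\to Y$ is active, and the requirement fails. It still fails after any other information edges are deleted.

Nor can a sound reduction make $A_2$ a non-ancestor of $Y$. The edge $A_2\to A_3$ is material, as is seen by rewarding $A_3$ for guessing a bit $B$ that is independent of $Z$. Yet Example 2 shows that $Z\to A_2$ is immaterial. ∎

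### C.2 Networks of decisions

Call a decision graph a *network* if its only chance vertex is a parentless vertex $S$, and the parents of $Y$ are $S$ and one decision $T$. A directed path is *chordless* if no edge joins two of its non-consecutive vertices.

**Lemma C.1.** Let $e$ be an information edge of a network with $d$ decisions.

(a) If $e$ lies on a chordless directed path from $S$ to $T$, then it is material in a bit-string model, and the ratio in Theorem 3(iv) is unbounded.

(b) Otherwise, $e$ is material in no bit-string model, and the ratio is at most $2^d$.

*Proof.* For (a), let $S$ be uniform on $2^\ell$ values. Give the decisions on the path $2^\ell$ actions and all other decisions one action. Let $Y=1\{T=S\}$. The value is 1. Without $e$, the action of $T$ is constant and the value is $2^{-\ell}$.

For (b), give a decision with $c$ actions the capacity $\lfloor\log_2c\rfloor$. Let $\kappa$ be the least total capacity of a set of decisions that meets every directed path from $S$ to $T$. Under any policy, $T$ is a function of the actions in such a set. It therefore takes at most $2^\kappa$ values in a bit-string model, and at most $2^{\kappa+d}$ values in general.

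By the integral max-flow min-cut theorem with vertex capacities (Ford and Fulkerson, 1962), there are $\kappa$ directed paths from $S$ to $T$, with repetitions allowed, that respect the capacities. Shortcutting chords makes them chordless without adding vertices, so they can be taken to avoid $e$.

Any function of $S$ with at most $2^\kappa$ values can now be implemented at $T$ without $e$. Encode its values as strings of $\kappa$ bits. The first decision on each path computes one bit from $S$, and that bit is forwarded along the path. In a bit-string model, this reproduces the optimal action of $T$. In a general model with $Y\ge0$, reproduce the $2^\kappa$ actions of $T$ that contribute most to the optimal value. This retains at least a fraction $2^{-d}$ of that value. ∎

### C.3 Parts (ii)–(iv)

In Example 3, every path from $S$ to $T$ through $A_3\to A_4$ has the chord $A_3\to T$. Part (iii) follows from Lemma C.1(b).

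For parts (ii) and (iv), we reduce from 3-SAT. The reduction is of the kind used for induced paths by Bienstock (1991). Given a formula, arrange the following layers in order:

1. the vertex $S$;
2. for each variable, a layer containing its two literals;
3. a vertex $Z$, followed by a vertex $X$;
4. for each clause, a layer containing one vertex for each occurrence of a literal;
5. the vertex $T$.

All vertices except $S$ are decisions. Join each vertex to every vertex of the next layer. Also join each literal vertex to every clause occurrence of its negation. Finally, add $S\to Y$ and $T\to Y$, and let $e=(Z\to X)$.

A path from $S$ to $T$ through $e$ selects one vertex from every layer. It thus selects a truth assignment and one literal from each clause. The path is chordless exactly when every selected clause literal is true under that assignment. Hence $e$ lies on a chordless path if and only if the formula is satisfiable. Lemma C.1 gives parts (ii) and (iv). ∎
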